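# Multi-phonon interactions and the spectrum of confining flux tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the effective string spectrum through order $R^{-7}$ in the length $R$, for every open and closed level and in any dimension $D$. For closed flux tubes in $D=3$ we reach $R^{-11}$ for all levels and $R^{-13}$ for the ground state. At these orders Lorentz invariance requires multi-phonon interactions, which a Bethe ansatz does not contain. They give a parameter-free splitting in $D=4$ and change the open string levels at $R^{-6}$. They also correct the $R^{-11}$ term of the 3D ground state energy used in lattice fits.

## 1. Introduction

A confining gauge theory without dynamical quarks has stable flux tubes. When these are long, their low-lying states are described by an effective string theory (EST) of $d=D-2$ massless phonons. The levels then lie close to the light-cone (LC) spectrum

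$$
E^{\rm LC}_{\rm closed}=\sqrt{\sigma^2R^2+4\pi\sigma\left(N+\tilde N-\tfrac d{12}\right)+P^2},\qquad
E^{\rm LC}_{\rm open}=\sqrt{\sigma^2R^2+2\pi\sigma\left(N-\tfrac d{24}\right)},\tag{1}
$$

where $\sigma$ is the string tension and $P=2\pi(N-\tilde N)/R$. The first deviations come from a boundary term at $R^{-4}$ and from the Polchinski–Strominger (PS) interaction at $R^{-5}$ [2–5]. Brandt and Meineri [1] collected them for the lowest levels and noted that the spectrum is incomplete at $R^{-7}$.

Later progress relied mostly on two-phonon scattering and the thermodynamic Bethe ansatz (TBA) [6]. At $R^{-7}$, the closed ground state is known in any $D$, and so are the closed excited states in $D=3$ [7]. The 3D TBA has been expanded to $R^{-11}$ for the ground state [8] and solved for all levels to first order in the leading Wilson coefficient [9]. Reflection amplitudes and an integrable model of the open string are studied in [10].

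The worldsheet theory, however, is not integrable [11]. Its leading multi-phonon amplitudes were found in [11,12]. Chen et al. [13] showed how to combine inelastic vertices with the $T\bar T$ flow, and estimated the effect of a six-phonon vertex on one 3D doublet.

Building on [12,13], we obtain the following results, which to our knowledge are new:

- the complete closed and open spectra through $R^{-7}$ in any $D$, eqs. (14) and (19);
- the complete closed spectrum in $D=3$ through $R^{-11}$, eq. (17), which needs a quantum correction to the Lorentz transformation of the vertices;
- the closed ground state through $R^{-9}$ in any $D$ and through $R^{-13}$ in $D=3$, eqs. (22) and (23). The 3D result differs from the TBA at $R^{-11}$.

Section 2 constructs the action and section 3 derives the spectrum. Section 4 contains independent checks and the comparison with earlier work. We close with a summary and some open problems.

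## 2. The effective action of the undressed string

We work order by order in the long string expansion, at fixed level and zero transverse momentum. We assume that the phonons are the only massless fields, and that $O(d)$, time reversal and the exchange of left and right are symmetries. Remainders may contain logarithms. The self-energy of static sources is omitted.

### 2.1. Undressing and the spectrum

Write the worldsheet S-matrix as $e^{iP_LP_R/\sigma}S_u$, where $P_{L,R}$ are the total left- and right-moving momenta. The string is then the $T\bar T$ deformation of an *undressed* theory with S-matrix $S_u$ [13,14]. With $\lambda=1/\sigma$, each level $\mathcal E=E-\sigma R$ obeys

$$
\partial_\lambda\mathcal E=\tfrac12\left(\mathcal E\,\partial_R\mathcal E+P^2/R\right),\tag{2}
$$

with the undressed level as initial condition at $\lambda=0$. On an interval the same equation holds with $P=0$ [15]. Free bosons flow to (1).

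A small deviation $\delta$ from (1) satisfies $\partial_\lambda\delta=\frac12\partial_R(\mathcal E\delta)$. Substitution shows that $1/(\lambda E^{\rm LC})$ is a solution, and that the length $\rho$ defined below obeys $\partial_\lambda\rho=\frac12\mathcal E\partial_R\rho$. At $\lambda=0$ both $\lambda E^{\rm LC}$ and $\rho$ equal $R$. So if interactions shift the undressed level by $\epsilon(R)$, then

$$
E=E^{\rm LC}+\frac{\sigma\rho}{E^{\rm LC}}\,\epsilon(\rho),\qquad
\rho=\frac12\sqrt{\left(R+E^{\rm LC}/\sigma\right)^2-P^2/\sigma^2}.\tag{3}
$$

The neglected terms are of order $\epsilon^2/(\sigma R)$, which is beyond the accuracy of every result below.

### 2.2. The bulk action

Let $x^\pm=t\pm x$, $a^i=\partial_+X^i$ and $\tilde a^i=\partial_-X^i$. The free Lagrangian is $2\sigma\,a\cdot\tilde a$. On shell $a=a(x^+)$ and $\tilde a=\tilde a(x^-)$, and primes denote derivatives.

Modulo the free equations of motion, each interaction is a product $O[a]\,\tilde O[\tilde a]$ of normal ordered chiral operators, each defined up to total derivatives. The two factors have the same weight $h$, the number of fields plus the number of primes. Such a term shifts the levels at order $R^{1-2h}$. If it has $n$ fields in total, the Nambu–Goto (NG) action contributes to it at $h-n/2$ loops.

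In components $(X^0+X^1,\,X^0-X^1,\,X^i)$, the classical NG solutions are

$$
\partial_+X=(1,a^2,a^i),\qquad\partial_-X=(\tilde a^2,1,\tilde a^i).\tag{4}
$$

Their induced metric is $-e^\chi dx^+dx^-$, with $e^\chi=1-2a\cdot\tilde a+a^2\tilde a^2$. To first order, a perturbation changes the on-shell action by its value on the unperturbed solution. Evaluating a covariant term on (4) therefore gives its undressed tree level vertices [12,13].

Three known facts now fix all terms with $h\le4$.

1. At tree level the NG action has $S_u=1$ [11,13].
2. Its connected one-loop amplitudes are generated by the PS term $\frac{26-D}{24\pi}\partial_+\chi\,\partial_-\chi$ [11,12].
3. At order $s^3/\sigma^3$ the two-phonon phase shifts $2\delta$ are polynomial. Their coefficients are $\alpha_3$, $\alpha_3+2\beta_3$ and $\alpha_3-d\beta_3$ in the symmetric, antisymmetric and singlet channels, with $\alpha_3,\beta_3$ non-universal [7,16].

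We expand $\chi=-2a\cdot\tilde a+a^2\tilde a^2-2(a\cdot\tilde a)^2+\dots$ and integrate by parts. The result is

$$
\delta\mathcal L=\frac{D-26}{6\pi}\,(a'\!\cdot\tilde a')\left[a\cdot\tilde a+2(a\cdot\tilde a)^2-a^2\tilde a^2\right]
+\frac{128}{\sigma}\left[(\alpha_3+\beta_3)\,a'^2\tilde a'^2-2\beta_3(a'\!\cdot\tilde a')^2\right].\tag{5}
$$

The normalization of the last term is verified in section 4.1. In $D=3$ the PS part is a total derivative and only $\gamma_3=\alpha_3-\beta_3$ appears.

### 2.3. The boundary action

At a static source $\tilde a=-a$, so boundary operators are even polynomials in $a$ and its derivatives. One of weight $k$ contributes at $R^{-k}$. Time reversal requires an even number of derivatives, so $k$ is even, and we need $k\le6$.

The leading invariant is $\sigma b_2\int d\tau\,(d\hat n/d\tau)^2$ [5]. Here $\hat n$ is the direction in which the string leaves the source, and $\tau$ is the proper time of the source. On (4) we have $\hat n=(1-a^2,\,2a)/(1+a^2)$ and $d\tau=(1+a^2)\,dt$. The Lagrangian is thus $4\sigma b_2\,a'^2/(1+a^2)^3$.

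The next invariant starts with $a''^2$. A loop correction to the $b_2$ term at weight six has only two fields, so it merely redefines the coefficient of $a''^2$. Hence, at each end,

$$
L_\partial=4\sigma\left[b_2\left(a'^2-3a^2a'^2\right)+b_4\,a''^2\right].\tag{6}
$$

This defines $b_4$, while $b_2$ is normalized as in the spectrum of [1].

### 2.4. Lorentz symmetry and the action in three dimensions

In $D=3$ we want all terms with $h\le6$. The classical rule is no longer enough, because a one-loop six-phonon vertex appears at $h=6$. We fix it by symmetry.

The LC theory is Lorentz invariant in $D=3$ [17], so $S_u$ must commute with the LC generators acting on free asymptotic phonons. Consider the null rotation that leaves $X^0+X^1$ fixed. By (4) it shifts $a\to a+\varepsilon$. On right-movers it must be combined with a field-dependent reparametrization which restores (4). Together they are generated by the cubic charge $\int dx^-:\!\tilde X\tilde a^2\!:$, where $\tilde X'=\tilde a$. Boost covariance leaves no ordering ambiguity in this charge.

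Let $F$ be the action of this charge on integrated chiral operators, and let $\mathcal L_h$ be the part of $\delta\mathcal L$ of weight $h$. Products of two vertices first matter at $h=7$. Below that order, invariance under the two null rotations reads

$$
(\partial_a\otimes1)\,\mathcal L_{h+1}\simeq(1\otimes F)\,\mathcal L_h,\qquad
(1\otimes\partial_{\tilde a})\,\mathcal L_{h+1}\simeq(F\otimes1)\,\mathcal L_h,\tag{7}
$$

where $\simeq$ is equality up to total derivatives.

To compute $F$, set $z=ix^+$ and use units $4\pi\sigma=1$, so that $a(z)a(0)\sim z^{-2}$. Identify $\partial_z^{n-1}a/(n-1)!$ with $\alpha_{-n}$, where $[\alpha_m,\alpha_n]=m\delta_{m+n,0}$. Inserting $X=X_0-\sum_{n\neq0}\alpha_nz^{-n}/n$ in $\oint\frac{dz}{2\pi i}:\!Xa^2\!:$ gives

$$
\begin{aligned}
F\simeq-2\alpha_{-1}&+\sum_{p,q\ge1}\left(\frac1p+\frac1q-\frac1{p+q-1}\right)\alpha_{-p}\alpha_{-q}\alpha_{p+q-1}\\
&-\sum_{p,q\ge1}\left(\frac1p+\frac1q-\frac1{p+q+1}\right)\alpha_{-p-q-1}\alpha_p\alpha_q .
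\end{aligned}\tag{8}
$$

The first term comes from $X_0$, through $2X\partial_zO\simeq-2aO$. The last sum contains the double contractions and is the quantum correction. We find

$$
F\alpha_{-2}^2\simeq6\,\alpha_{-1}\alpha_{-2}^2,\qquad
F\alpha_{-1}\alpha_{-2}^2\simeq7\alpha_{-1}^2\alpha_{-2}^2-10\,\alpha_{-4}\alpha_{-2}-\tfrac{32}5\,\alpha_{-5}\alpha_{-1}.\tag{9}
$$

Now $\alpha_{-4}\alpha_{-2}\simeq-(\partial_z^2a)^2/6$ and $\alpha_{-5}\alpha_{-1}\simeq(\partial_z^2a)^2/24$, so the last two terms add up to $\frac75(\partial_z^2a)^2$. In the original variables,

$$
F\,a'^2\simeq6\,aa'^2,\qquad F\,aa'^2\simeq7W,\qquad W=a^2a'^2-\frac{a''^2}{20\pi\sigma}.\tag{10}
$$

Up to derivatives, the chiral operators are $a^5,\,aa'^2$ at $h=5$ and $a^6,\,a^2a'^2,\,a'^3,\,a''^2$ at $h=6$. The map $\partial_a$ is injective at $h=5$. At $h=6$ its kernel is spanned by $a'^3$ and $a''^2$, and parity forbids their mixed product. The general solution of (7) is therefore

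$$
\delta\mathcal L=\frac{128\gamma_3}{\sigma}\left[a'^2\tilde a'^2\,(1+6a\tilde a)+21\,W\tilde W-\frac{21\,a''^2\tilde a''^2}{(20\pi\sigma)^2}\right]
+\frac{2048\gamma_5}{\sigma^3}\,a''^2\tilde a''^2+\frac{\eta}{\sigma^2}\,a'^3\tilde a'^3.\tag{11}
$$

We subtracted the quartic part of $W\tilde W$, so that $\gamma_5$ has its standard meaning in $2\delta=s/4\sigma+\gamma_3s^3/\sigma^3+\gamma_5s^5/\sigma^5+\dots$. The independent coefficient $\eta$ corresponds to six powers of the extrinsic curvature. The term $6a\tilde a$ agrees with eq. (21) of [13].

## 3. Predictions for the spectrum

On a circle of length $R$,

$$
a^i=\sqrt{\frac\pi\sigma}\;\frac{j^i(\xi)}R,\qquad j^i(\xi)=\sum_{n\ne0}\alpha_n^ie^{-in\xi},\qquad\xi=\frac{2\pi x^+}R.
$$

Primes on $j$ are $\xi$ derivatives. The vertices are normal ordered in infinite volume, which removes only the pole of $\langle j(\xi)j(0)\rangle=-1/(4\sin^2\frac\xi2)$. For each flavour this leaves the self-contractions

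$$
\langle jj\rangle=-\tfrac1{12},\qquad\langle jj'\rangle=0,\qquad\langle j'j'\rangle=\tfrac1{120},\qquad\langle j''j''\rangle=-\tfrac1{252}.\tag{12}
$$

Let $[O]$ be the average of $O$ over $\xi$. Let $N_n$ and $S_n^{ik}$ be the occupation number and spin of mode $n$, and $\nu_k=\sum_nn^kN_n$. We need the level-preserving operators

$$
\begin{gathered}
A^{ik}=[j^ij'^k]=\sum_nn^2S_n^{ik},\qquad B^{ik}=[j'^ij'^k],\qquad B=B^{ii}=2\nu_3+\tfrac d{120},\\
C=[j''^2]=2\nu_5-\tfrac d{252},\qquad T^{ikl}=[j^ij^kj'^l],\qquad V^l=T^{iil},\qquad U=[j^2j'^2].
\end{gathered}\tag{13}
$$

In $D=3$ we also need $Y=[jj'^2]$ and $Z=[j'^3]$. A dot between tensors denotes full contraction.

### 3.1. The closed flux tube

In first order degenerate perturbation theory, $\epsilon(R)$ is an eigenvalue of $-R\,\delta\mathcal L$, averaged separately over $x^+$ and $x^-$. Second order starts at $R^{-9}$. From (5), every closed level is given by (3), with $\epsilon(\rho)$ an eigenvalue of the finite matrix

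$$
\boxed{\begin{aligned}
H_{\rm closed}={}&-\frac{2\pi^3(D-26)}{3\sigma^2\rho^5}\left[A\cdot\tilde A+\frac{\pi}{\sigma\rho^2}\left(2T\cdot\tilde T-V\cdot\tilde V\right)\right]\\
&-\frac{2048\pi^6}{\sigma^3\rho^7}\left[(\alpha_3+\beta_3)B\tilde B-2\beta_3B^{ik}\tilde B^{ik}\right]+O(\rho^{-9}).
\end{aligned}}\tag{14}
$$

The operator $T$ changes the number of phonons and vanishes for $N<2$. At $N=2$ it is determined by hermiticity and

$$
T^{ikl}\alpha_{-2}^m|0\rangle=2i\left(\delta^{km}\alpha^i_{-1}\alpha^l_{-1}+\delta^{im}\alpha^k_{-1}\alpha^l_{-1}-2\delta^{lm}\alpha^i_{-1}\alpha^k_{-1}\right)|0\rangle.\tag{15}
$$

As an application, take $D=4$, $N=\tilde N=2$ and spin $+3$. In the helicity basis there are two such states, $\alpha^+_{-2}(\tilde\alpha^+_{-1})^2|0\rangle$ and its left-right image. Their diagonal elements are equal by symmetry, and only the six-phonon term connects them.

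For $d=2$ we have $T^{ikl}=\delta^{ik}V^l-\frac12(\delta^{il}V^k+\delta^{kl}V^i)$, hence $2T\cdot\tilde T-V\cdot\tilde V=2V\cdot\tilde V$. By (15), $V^+$ has matrix element $4i$ between the normalized chiral states, so $2V\cdot\tilde V$ has off-diagonal element $32$. The combinations that are even and odd under left-right exchange are split by

$$
E_{\rm even}-E_{\rm odd}=\frac{2816\,\pi^4}{3\,\sigma^2E^{\rm LC}\rho^6}+O(R^{-9}).\tag{16}
$$

This $R^{-7}$ effect depends only on the string tension.

In $D=3$ second order starts at $R^{-13}$, and (11) gives

$$
\boxed{\begin{aligned}
H_{\rm closed}^{D=3}={}&-\frac{2048\pi^6\gamma_3}{\sigma^3\rho^7}\left[B\tilde B+\frac{6\pi}{\sigma\rho^2}Y\tilde Y+\frac{21\pi^2}{\sigma^2\rho^4}\left(U\tilde U-\frac{U\tilde C+C\tilde U}5\right)\right]\\
&-\frac{2^{19}\pi^{10}\gamma_5\,C\tilde C+64\pi^9\eta\,Z\tilde Z}{\sigma^5\rho^{11}}+O(\rho^{-13}).
\end{aligned}}\tag{17}
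$$

### 3.2. The open flux tube

On an interval, $\tilde a(x^-)=-a(x^-)$ and $a$ has period $2R$. The time average of a bulk integral is again $R$ times the average over $x^+$ and $x^-$.

Contractions between $a(x^+)$ and $a(x^-)$ give poles at the ends. The integrand is symmetric in $x^+\leftrightarrow x^-$, so there is no simple pole. Its finite part is the mean over the two contours avoiding the pole, which is the symmetrized product of the averaged operators. Any other prescription respecting time reversal differs by boundary terms already classified in section 2.3.

The bulk contribution is thus one half of (14), with $\rho\to2\rho$, $\tilde A\to A$, $\tilde B^{ik}\to B^{ik}$ and $\tilde T\to-T$.

The two ends contribute $-2L_\partial$, averaged over time. We also need second order in $b_2$, where only the quadratic part of (6) matters. Its reflection phase is odd in the momentum, so the modes obey

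$$
pR+4b_2p^3+4b_4p^5+O(p^7)=\pi n.\tag{18}
$$

The $b_2^2$ term of $p$ is $48b_2^2\pi^5n^5/R^7$. The $b_2^2$ term of the Casimir energy $\frac d{2\pi}\int_0^\infty dq\,\log(1-e^{-2qR+8b_2q^3})$, expanded in $b_2$, is $-2\pi^5d\,b_2^2/(21R^7)$. Together they give $24\pi^5b_2^2\,C/R^7$.

With $Q=2T\cdot T-V\cdot V$, the matrix to be used in (3) is

$$
\boxed{\begin{aligned}
H_{\rm open}={}&-\frac{2\pi^3b_2}{\rho^4}B-\frac{\pi^3(D-26)}{96\sigma^2\rho^5}A\cdot A+\frac1{\rho^6}\left[\frac{3\pi^4b_2}{2\sigma}U-2\pi^5b_4C\right]+\frac{24\pi^5b_2^2}{\rho^7}C\\
&+\frac{\pi^4(D-26)}{384\sigma^3\rho^7}Q-\frac{8\pi^6}{\sigma^3\rho^7}\left[(\alpha_3+\beta_3)B^2-2\beta_3B^{ik}B^{ik}\right]+O(\rho^{-8}).
\end{aligned}}\tag{19}
$$

Separating the self-contractions, we write

$$
U=u+\frac{d(N-10\nu_3)}{60}-\frac{d^2}{1440},\qquad B^{ik}B^{ik}=w+\frac{\nu_3}{30}+\frac d{14400}.
$$

For $N\le2$ one has $u=4N_1(N_1-1)-2(\alpha_{-1}\!\cdot\alpha_{-1})(\alpha_1\!\cdot\alpha_1)$, and $Q$ follows from (15). No mixing occurs at these levels, and the eigenvalues are:

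| State | $\nu_3$ | $\nu_5$ | $\frac12A\cdot A$ | $u$ | $Q$ | $w$ |
|---|---|---|---|---|---|---|
| $N=0$ | 0 | 0 | 0 | 0 | 0 | 0 |
| $N=1$, vector | 1 | 1 | $d-1$ | 0 | 0 | $2(d+1)$ |
| $N=2$, scalar | 2 | 2 | 0 | $8-4d$ | $16(d-1)(4-d)$ | $8(d+1)$ |
| $N=2$, vector | 8 | 32 | $16(d-1)$ | 0 | $24d(d-1)$ | $128(d+1)$ |
| $N=2$, sym. traceless | 2 | 2 | $2d$ | 8 | $16(3d-4)$ | $4(d+2)$ |

In particular, the static potential is

$$
\begin{aligned}
E_0^{\rm open}=E_0^{\rm LC}&-\frac{\pi^3d\,b_2}{60R^4}+\frac1{R^6}\left[\frac{\pi^5d\,b_4}{126}-\frac{\pi^4d^2b_2}{360\sigma}\right]\\
&-\frac1{R^7}\left[\frac{2\pi^5d\,b_2^2}{21}+\frac{\pi^6d\,\big(d\alpha_3+(d-2)\beta_3\big)}{1800\sigma^3}\right]+O(R^{-8}).
\end{aligned}\tag{20}
$$

### 3.3. One more order for the closed ground state

A chiral operator of odd weight has an odd number of fields or of derivatives, so its vacuum value vanishes. The $R^{-9}$ term of $\epsilon$ in general $D$, and the $R^{-13}$ term in $D=3$, therefore come only from second order in the leading vertex $gO\tilde O$.

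Let $v=\langle O\rangle$. Let $\Gamma(z)$ be the connected two-point function of $O$ on the Euclidean cylinder, where now ${\rm Re}\,z=x$. Then

$$
\epsilon^{(2)}=-\frac{g^2R}2\int_{|z|>r}d^2z\left[v^2\big(\Gamma(z)+\Gamma(\bar z)\big)+\Gamma(z)\Gamma(\bar z)\right],\tag{21}
$$

with powers of the cutoff $r$ removed by counterterms.

The function $\Gamma$ is even, decays along the cylinder and has no zero Fourier mode. So $\Gamma=f'$ with $f$ odd and periodic. Writing $\Gamma=\partial_xf$ and $\Gamma(z)\Gamma(\bar z)=\partial_z[f(z)\Gamma(\bar z)]$ reduces all terms to the circle $|z|=r$.

There $\int\Gamma=\pi c$, where $c$ is the coefficient of $z^{-2}$ in $\Gamma$. A finite part of the last term would need a monomial $z^0\bar z^{-1}$ in $f(z)\Gamma(\bar z)$, and there is none. Hence $\epsilon^{(2)}=-\pi g^2Rv^2c$.

For the PS vertex, $O=a^{[i}a'^{k]}$ and $v=0$. In any dimension, therefore,

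$$
E_0^{\rm closed}=E_0^{\rm LC}-\frac{32\pi^6d\,\big(d\alpha_3+(d-2)\beta_3\big)}{225\,\sigma^3R^7}\left(1+\frac{2\pi d}{3\sigma R^2}\right)+O(R^{-11}).\tag{22}
$$

In $D=3$ we have $O=a'^2$, $g=128\gamma_3/\sigma$, $v=\pi^3/(30\sigma R^4)$ and

$$
\Gamma=2\langle a'(z)a'(0)\rangle^2=2\left(\frac3{2\pi\sigma z^4}+v+\frac{2\pi^5z^2}{63\sigma R^6}+\dots\right)^2.
$$

This gives $c=4\pi^4/(21\sigma^2R^6)$ and $\epsilon^{(2)}=-16384\pi^{11}\gamma_3^2/(4725\sigma^6R^{13})$.

In (17) the vacuum has $B=\frac1{120}$, $C=-\frac1{252}$, $U=-\frac1{1440}$ and $Y=Z=0$. Thus $21(U^2-\frac25UC)=-\frac1{76800}$, and the multi-phonon vertices add $2\pi^8\gamma_3/(75\sigma^5\rho^{11})$ to $\epsilon$. We expand (3) with

$$
\frac{\sigma}{E^{\rm LC}\rho^m}=\frac1{R^{m+1}}\sum_{n\ge0}\binom{2n+m}n\left(\frac\pi{12\sigma R^2}\right)^n
$$

for $m=6$ and $m=10$, and obtain

$$
\boxed{\begin{aligned}
E_0^{D=3}=E_0^{\rm LC}&-\frac{32\pi^6\gamma_3}{225\sigma^3R^7}-\frac{64\pi^7\gamma_3}{675\sigma^4R^9}-\frac1{\sigma^5R^{11}}\left[\frac{4\pi^8\gamma_3}{225}+\frac{32768\pi^{10}\gamma_5}{3969}\right]\\
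&+\frac1{\sigma^6R^{13}}\left[\frac{52\pi^9\gamma_3}{6075}-\frac{32768\pi^{11}\gamma_5}{3969}-\frac{16384\pi^{11}\gamma_3^2}{4725}\right]+O(R^{-15}).
\end{aligned}}\tag{23}
$$

No new parameter enters at $R^{-13}$.

## 4. Checks and comparison with earlier results

### 4.1. Overview of known limits

For $N=\tilde N=1$, $\frac12A\cdot\tilde A$ equals $1$, $-1$ and $1-d$ in the symmetric, antisymmetric and singlet channels. This reproduces the closed string shifts at $R^{-5}$ [1,4].

Without self-contractions, the same states have $B\tilde B=4$ and $B^{ik}\tilde B^{ik}=2,\,-2,\,2(d+1)$. The second line of (14) then equals $-(2/R)\,2\delta$ at $s=16\pi^2/R^2$, with the phase shifts of section 2.2. This confirms the normalization in (5), and the same comparison confirms that of $\gamma_5$. The $R^{-7}$ term of (22) is eq. (4) of [7].

The first two terms of (19) reproduce the open string shifts in [1,4], with one exception. For the symmetric traceless state we find $2(D-2)$, where the tables there correspond to $4(D-2)$. The annulus partition function decides the matter. By eq. (2.25) of [4], the trace of $\frac12A\cdot A$ at level two is $(D-2)(D-3)(16+D)$. Our value gives this trace, whereas $4(D-2)$ would give $16+2D$ in the last factor.

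### 4.2. Open-closed duality

Let $\mathcal Z=\sum e^{-LE}$ be the open string partition function. For $R\gg L$ it must reduce to a function of $L$ times $R^{(3-D)/2}K_{(D-3)/2}\big(E_0^{\rm closed}(L)R\big)$, and the LC spectrum has this property [2]. Neither $b_2$ nor the PS term changes $E_0^{\rm closed}$ at our order. Their contributions to $\log\mathcal Z$ must therefore be independent of $R$. We did not use this condition above.

Set $t=\pi L/R$ and $n=N-d/24$, and let $\langle\cdot\rangle$ be the average with weight $e^{-tn}$. Up to terms exponentially small as $t\to0$,

$$
\langle n\rangle=\frac{\pi^2d}{6t^2}-\frac d{2t},\qquad\langle B\rangle\propto t^{-4},\qquad\langle A\cdot A\rangle\propto t^{-5}.
$$

Consider a term $-\kappa O/\rho^k$ in (19) with $\langle O\rangle\propto t^{-k}$. By (1) and (3), it adds $\kappa LR^{-k}\big[\langle O\rangle+\pi\Xi/(\sigma R^2)\big]$ to $\log\mathcal Z$, where

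$$
\Xi=-\frac{k+1}2\langle On\rangle+\frac t2\left(\langle On^2\rangle-\langle O\rangle\langle n^2\rangle\right)=\frac{k-1}2\langle n\rangle\langle O\rangle.\tag{24}
$$

The last step follows by trading insertions of $n$ for $t$ derivatives. The part $-d/(2t)$ of $\langle n\rangle$ produces a forbidden term proportional to $1/R$, which the multi-phonon vertices must cancel.

For the $b_2$ term, (19) adds $-\frac34\langle U\rangle$ to $\Xi$. Wick's theorem gives $\langle U\rangle=2\langle n\rangle\langle B\rangle$, so the sum vanishes.

For the PS term, (19) adds $-\frac14\langle Q\rangle$. With $G(p)=p/(1-e^{-pt})$, Wick's theorem gives

$$
\langle A\cdot A\rangle=d(d-1)\sum_rr^2G(r)G(-r),\qquad
\langle Q\rangle=2d^2(d-1)\!\!\sum_{p+q+r=0}\!\!r^2G(p)G(q)G(r),
$$

with sums over nonzero integers. If zeros are included, with $G(0)=1/t$, Poisson summation replaces the second sum by an integral proportional to $t^{-7}$. Removing the zeros again gives $\langle Q\rangle={\rm const}\cdot t^{-7}-4d\langle A\cdot A\rangle/t$. The forbidden term $-d\langle A\cdot A\rangle/t$ in (24) cancels.

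Duality thus confirms the coefficients of both $U$ and $Q$.

### 4.3. Covariance in finite volume

The quantum term in (10) can be tested using only the self-contractions (12). The series

$$
e^{\zeta F}a'^2=a'^2+6\zeta\,aa'^2+21\zeta^2W+\dots
$$

is the quantum version of $a'^2/(1-\zeta a)^6$. Here $(1-\zeta a)^2\propto k\cdot\partial_+X$ for a null vector $k(\zeta)$. The integral of the series is therefore a covariant function of $k$ of degree $-3$.

The chiral states $N=0$ and $N=1$ are spinless, so the only other vector they provide is their momentum $p$. The expectation value must then be proportional to $(k\cdot p)^{-3}\propto(1+\zeta^2[a^2])^{-3}$. At order $\zeta^2$ this requires

$$
21\left(U-C/5\right)=-3\,[j^2]\,B.\tag{25}
$$

For $N=0$ both sides equal $\frac1{480}$. For $N=1$ we have $U=-\frac{217}{1440}$, $C=\frac{503}{252}$, $[j^2]=\frac{23}{12}$ and $B=\frac{241}{120}$, and both sides equal $-\frac{5543}{480}$. Each case alone fixes the coefficient $1/5$.

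### 4.4. The Bethe ansatz and lattice fits

Keeping only $B\tilde B$ and $C\tilde C$ in (17) gives the first order TBA spectrum [9]. For the ground state this reproduces eq. (13) of [8], whose $R^{-11}$ bracket contains $2\pi^8\gamma_3/45$. The full coefficient is $4\pi^8\gamma_3/225$.

The difference arises although the particle production probability is of order $\gamma_3^2$. The six- and eight-phonon vertices are linear in $\gamma_3$, and they have vacuum values on a circle.

The fits of [8] leave the $R^{-11}$ coefficient free, so at that order their $\gamma_3$ is unaffected. The phase shift coefficient that enters the bootstrap bounds [7] is, however,

$$
\gamma_5=\gamma_5^{\rm TBA\ fit}+\frac{1323}{409600\,\pi^2}\,\gamma_3 .\tag{26}
$$

The shift is numerically small, about $3.3\times10^{-4}\,\gamma_3$. The $R^{-13}$ term may matter more in practice. The fits of [8] are sensitive to the truncation order, and (23) adds one order without adding a parameter.

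## 5. Summary and perspectives

Equation (3), with (14) and (19), gives every flux tube level through $R^{-7}$ in terms of $\sigma$, $\alpha_3$, $\beta_3$, $b_2$ and $b_4$. For closed strings in $D=3$, (17) and (23) reach $R^{-11}$ and $R^{-13}$. Apart from $\eta$, all multi-phonon couplings at these orders are fixed by Lorentz symmetry.

Several questions remain. Excited closed levels at $R^{-9}$ in $D>3$ require second order in the PS vertex, and open levels at $R^{-8}$ require its interference with $b_2$. In 4D Yang–Mills theory our formulae apply only below the worldsheet axion resonance, so a test of (16) on shorter strings would need the axion included. We have not fitted lattice data. The 3D open string is a natural place to start, since one new parameter, $b_4$, controls all its levels at $R^{-6}$.
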